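\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\SkS}{\Sk_{\cS}}
\newcommand{\ZT}{\hat{Z}_{\cT}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\eval}[1]{\langle #1\rangle}

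\begin{document}

\begin{center}
{\Large\textbf{A Short Proof of Excision for Admissible Skeins}}

\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Runkel, Schweigert and Tham proved that, in every dimension, the admissible skein module of a manifold is a coend of the admissible skein modules of the manifold cut along a hypersurface. We give a short proof of their theorem in its full generality.

The inverse of the gluing map cuts a graph along any parallel copy of the hypersurface that crosses an admissible edge. To see that this is well defined we must handle isotopies during which no such crossing exists. One application of the isotopy extension theorem replaces any such isotopy by two others, each of which keeps a crossing fixed.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the gluing formula for \emph{admissible skein modules}. These modules were defined in \cite{CGP} to adapt skein theory to non-semisimple categories, and were extended to all dimensions in \cite{RST}.

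Let us recall the setting. One is given a linear category $\cA$, with structure suited to the dimension $d$, and a full subcategory $\cS$. The module $\SkS(M;\XX)$ is spanned by $\cA$-coloured graphs in a $d$-manifold $M$ which have boundary value $\XX$ and have an edge coloured in $\cS$ in each component. The relations of $\cA$ may be applied in a ball as long as such edges remain visible outside it. Suppose that cutting $M$ along a hypersurface $L$ gives $M'$, with two new boundary parts $N,N'$, and let $\pi:M'\to M$ be the gluing map. The following is \cite[Thm.\,3.1]{RST}, where $\ZT(N)$ denotes the cylinder category of $\cT$-admissible boundary values on $N$.

\medskip\noindent
\textbf{Theorem~\ref{t:excision}.} \emph{For all full subcategories $\cS\subseteq\cT\subseteq\cA$, gluing induces an isomorphism}
\[
\hat\pi_*:\int^{\ZT(N)}\SkS(M';\XX,-,-)\xrightarrow{~\sim~}\SkS(M;\XX)\ .
\]

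Without admissibility conditions such formulas go back to \cite{Wa}, see also \cite{Co,KT}. Admissible versions for tensor ideals appear in \cite{MSWY,HSS} for $d=2$ and in \cite[Thm.\,2.21]{BH} for $d=3$. The established method is to break isotopies into moves in small balls and to push these balls off the cut. Admissibility of the cut is secured by pulling a strand across it along a chosen path, and this path then has to be controlled during the other moves. For the general theorem this is carried out in \cite[Sec.\,3.2, App.\,A.3, A.4]{RST}.

We instead write down the inverse of $\hat\pi_*$. It suffices to treat connected $L$. Call a point of a graph an \emph{anchor} if an edge coloured in $\cS$ crosses a parallel copy of $L$ there. The proof consists of three observations.
\begin{itemize}
\item A graph with an anchor can be cut along many parallel copies of $L$. By the coend relation all these cuts give the same class (Lemma~\ref{l:level}).
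\item A small ball cannot meet two given parallel copies. Hence the class is constant along any isotopy that has an anchor at all times (Lemma~\ref{l:local}).
\item Any isotopy between two graphs with anchors can be replaced by two isotopies. One fixes an anchor of the first graph, and the other fixes an anchor of the second (Proposition~\ref{p:main}).
\end{itemize}
No ball has to be pushed off the cut during an isotopy, and no path has to be controlled. The category $\cT$ plays a role only in the last paragraph of the proof. We use none of the lemmas of \cite{RST}. In particular we prove isotopy invariance of skeins, which takes one explicit formula (Lemma~\ref{l:fragment}).

Two of the ingredients are borrowed. Inverting a gluing map by cutting, and comparing the cuts along displaced copies of the hypersurface, is done for skein lasagna modules in \cite[Thm.\,4.1]{MSW}, following \cite{MN}. Localising an isotopy with a partition of unity is the classical fragmentation trick \cite{PS,Ba}, which is applied to skein theory in \cite[App.\,B]{MW}. The third observation is what disposes of admissibility, and we have not found it in the literature on skein modules.

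\medskip
Section~\ref{s:def} contains the definitions and two basic lemmas. The theorem is stated and proved in Section~\ref{s:excision}.

\subsubsection*{Conventions:}
Categories are linear over a commutative ring $R$. Manifolds are smooth and oriented and have finitely many components. They may have corners and may be non-compact. From differential topology we use Sard's theorem, the $C^1$-openness of embeddings and of transversality, and the following two facts \cite[Ch.\,8]{Hi} about a manifold $Y$ without boundary.
\begin{itemize}
\item[(T1)] \emph{Isotopy extension.} A smooth isotopy of a compact arc in $Y$ extends to a compactly supported ambient isotopy of $Y$.
\item[(T2)] \emph{Homogeneity.} If $Y$ is connected, a compactly supported ambient isotopy can take any given point, with a given tangent line, to any other given point, with a given tangent line.
\end{itemize}

\section{Definitions}
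\label{s:def}

In this section we recall the definitions of \cite[Sec.\,2]{RST} and prove the two properties of skeins that we need.

\subsection{Admissible Skeins}

The category $\cA$ is essentially small. It is arbitrary for $d=1$, pivotal for $d=2$, ribbon for $d=3$ and symmetric ribbon for $d\ge4$. No closure conditions are placed on the full subcategory $\cS$.

By a \emph{graph} in a $d$-manifold $M$ we mean a finite, hence compact, embedded oriented graph with smooth edges. It meets $\partial M$ only in endpoints, transversally and away from the corners. Edges carry a continuous normal framing and an object of $\cA$, and vertices carry a morphism. For $d\ge2$ a vertex also carries a coframed oriented 2-plane, compatible with the framings and containing the distinct tangent directions of its edges, and a division of these edges into inputs and outputs. For $d=1$ the graph must cover $M$.

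The \emph{boundary value} of a graph consists of its endpoints on $\partial M$, together with the colour, orientation, framing and infinite jet of the unparametrised edge at each of them. Graphs with matching boundary values therefore glue smoothly. An \emph{isotopy} is a smooth family of graphs, with continuously varying framings and vertex planes, and with constant colours and boundary value.

An \emph{$\cS$-edge} is an edge coloured in $\cS$. A graph, or a part of one, is \emph{$\cS$-admissible} if it contains a point of an $\cS$-edge in every component of $M$. A boundary value on a $(d-1)$-manifold is \emph{$\cS$-admissible} if it has a point coloured in $\cS$ in every component.

A \emph{ball} is a smoothly embedded closed $d$-ball $D\subseteq M$, which may touch $\partial M$.\footnote{One may allow corners on $D$. Graphs transverse to $\partial D$ avoid them, so they can be rounded off.} Transversality of a graph to a hypersurface includes that no vertex lies on it. For $\Gamma$ transverse to $\partial D$, the graphical calculus of $\cA$ gives a morphism $\eval{\Gamma}_D$, see \cite{RT,Tu,TV}. We need only two standard properties of it.
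\begin{itemize}
\item[(E1)] $\eval{\Gamma}_D$ is unchanged by isotopies of $\Gamma\cap D$ in $D$.
\item[(E2)] An identity $\sum r_j\eval{\Gamma_j}_D=0$ is preserved by orientation-preserving diffeomorphisms. It is also preserved if one deletes from $D$ a collar of $\partial D$ in which all $\Gamma_j$ consist of the same arcs running across the collar.
\end{itemize}

\begin{definition}
An \emph{$\cS$-relation in $D$} is a finite sum $\sum r_j\Gamma_j$ of graphs with the same boundary value and transverse to $\partial D$, such that the $\Gamma_j$ agree outside $D$, their common part outside $D$ is $\cS$-admissible, and $\sum r_j\eval{\Gamma_j}_D=0$. The \emph{admissible skein module} $\SkS(M;\XX)$ is the free $R$-module on the $\cS$-admissible graphs with boundary value $\XX$, modulo the span of all $\cS$-relations.
\end{definition}

Our $\cS$-relations are the primitive $\cS$-null graphs of \cite{RST}. Note that isotopic graphs are not identified by definition.

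\subsection{Two Basic Properties}

\begin{lemma}
\label{l:fragment}
Let $(\Gamma^t)_{t\in[0,1]}$ be an isotopy of $\cS$-admissible graphs, let $t_0\in[0,1]$, and fix an open cover of $M$. There are balls $D_1,\dots,D_n$, each contained in a member of the cover, such that for every $t$ close to $t_0$ there are graphs
\[
\Gamma^{t_0}=\Gamma_0,\ \Gamma_1,\ \dots,\ \Gamma_n=\Gamma^t
\]
for which $\Gamma_i-\Gamma_{i-1}$ is an $\cS$-relation in $D_i$. As $t\to t_0$, all $\Gamma_i$ converge to $\Gamma^{t_0}$ in $C^1$ on each edge.
\end{lemma}

\begin{proof}
Around each point of $\Gamma^{t_0}$ there are arbitrarily small balls with boundary transverse to $\Gamma^{t_0}$: take round balls in a chart, or rounded half-balls at $\partial M$. Choose finitely many such balls $D_i$ whose interiors $O_i$ relative to $M$ cover $\Gamma^{t_0}$. Take them so small that each lies in a member of the cover and each $\Gamma^{t_0}\setminus D_i$ is $\cS$-admissible.

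Write the isotopy as $\gamma:[0,1]\times\Gamma^{t_0}\to M$ with $\gamma(t_0,x)=x$, and call the vertices and endpoints \emph{special}. Remove each special point from all but one of the $O_i$, and choose a partition of unity $(\lambda_i)$ on $\Gamma^{t_0}$, smooth on edges, subordinate to the resulting cover. Then each $\lambda_i$ is constant near each special point. For $u\in[0,1]^n$ set
\[
\gamma_u(x)=\gamma\big(\tau_u(x),x\big)\ ,\qquad
\tau_u(x)=t_0+(t-t_0)\sum_i u_i\lambda_i(x)\ .
\]
Give the point $\gamma_u(x)$ the framing or vertex data that it has in $\Gamma^{\tau_u(x)}$. Here normal frames are represented by vectors orthogonal to the edge in an auxiliary metric.

On a fixed neighbourhood of each special point, $\gamma_u$ coincides with a single member of the isotopy. Moreover, as $t\to t_0$, $\gamma_u$ tends to the inclusion of $\Gamma^{t_0}$ in $C^1$ on each edge, uniformly in $u$. So for $t$ close to $t_0$, every $\gamma_u$ is an embedded framed graph with the given boundary value. For each $i$ it is transverse to $\partial D_i$, is $\cS$-admissible outside $D_i$, and maps $\supp\lambda_i$ into $O_i$.

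Let $\Gamma_i$ be the graph for $u=(1,\dots,1,0,\dots,0)$ with $i$ ones. Raising $u_i$ from $0$ to $1$ is an isotopy from $\Gamma_{i-1}$ to $\Gamma_i$ which moves only points in $O_i$. Now apply (E1).
\end{proof}

Thus the class of $\Gamma^t$ is locally constant in $t$, which gives:

\begin{corollary}
\label{c:isotopy}
Isotopic $\cS$-admissible graphs are equal in $\SkS(M;\XX)$.
\end{corollary}

\begin{lemma}
\label{l:interior}
Any $\cS$-relation $\sum r_j\Gamma_j$ can be turned, by an isotopy of each $\Gamma_j$, into an $\cS$-relation in a ball contained in $\Int M$.
\end{lemma}

\begin{proof}
Let $D$ be the ball of the relation. The $\Gamma_j$ meet $\partial D$ in the same finite set, and have the same jet and framing at each point $x$ of this set. For $x\in\Int M$ this holds because they agree outside $D$, and for $x\in\partial M$ because they have the same boundary value.

In a chart at $x$ in which $\partial D$ is a hyperplane, each edge through $x$ and its framing are functions of the normal coordinate. Interpolating linearly, with a cut-off supported close to $x$, isotopes $\Gamma_j\cap D$ until it agrees with $\Gamma_1$ near $x$. By (E1) the evaluations do not change. Having done this at every $x$, the $\Gamma_j$ consist of the same arcs in a thin collar of $\partial D$. Delete this collar from $D$ and use (E2).
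\end{proof}

\subsection{Cylinder Categories and Their Action}

Let $N$ be a $(d-1)$-manifold and let $\cS\subseteq\cT\subseteq\cA$ be full subcategories. A \emph{rescaling} is a map $g\times\id_N$, where $g$ is an increasing diffeomorphism between intervals which is a translation near their ends. Rescalings preserve boundary values. The maps $g$ between two given intervals form a convex set, so by Corollary~\ref{c:isotopy} the choice of a rescaling never affects a skein.

\begin{definition}
The objects of the \emph{cylinder category} $\ZT(N)$ are the $\cT$-admissible boundary values on $N$. The morphisms $\VV\to\WW$ are the elements of $\Sk_\cT([0,1]\times N;\VV,\WW)$, and composition is given by stacking and rescaling.
\end{definition}

Suppose that $N$ is part of the boundary of a $d$-manifold, with a collar $[-1,0]\times N$. Given a graph $\Psi$ with boundary value $\VV$ on $N$ and a graph $f:\VV\to\WW$, attach $f$ to $\Psi$ and rescale the lengthened collar. The result is denoted $f\lact\Psi$. For a collar $[0,1]\times N$ and a graph $\Psi$ with boundary value $\WW$, one obtains $\Psi\ract f$ in the same way. An $\cS$-relation in place of $\Psi$, or a $\cT$-relation in place of $f$, yields an $\cS$-relation. Hence $\lact$ and $\ract$ make $\SkS$ a covariant, respectively contravariant, functor on $\ZT(N)$. Actions in disjoint collars commute.

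\section{Excision}
\label{s:excision}

\subsection{Main Theorem}

Let $L\subseteq M$ be an oriented codimension-1 submanifold with finitely many components and with a tubular neighbourhood $[-1,1]\times L\subseteq M$. As in \cite[App.\,A.2]{RST}, this neighbourhood is closed in $M$, and $(-1,1)\times L$ is open in $M$. Cutting along $L$ gives a manifold $M'$ and a gluing map $\pi:M'\to M$. The two copies $N$ and $N'$ of $L$ in $\partial M'$ have collars $[-1,0]\times N$ and $[0,1]\times N'$. Let $\XX$ be a boundary value on $\partial M$ away from $L$. After narrowing the tubular neighbourhood we may assume that it misses $\XX$.

In $\SkS(M';\XX,\WW,\VV)$ we place $\WW$ on $N'$ and $\VV$ on $N$. The coend is
\begin{equation}
\label{e:coend}
E:=\int^{\ZT(N)}\SkS(M';\XX,-,-)
=\bigoplus_{\VV\in\ZT(N)}\SkS(M';\XX,\VV,\VV)\Big/\big(f\lact\Psi-\Psi\ract f\big)\ ,
\end{equation}
where $f:\VV\to\WW$ runs over the morphisms of $\ZT(N)$ and $\Psi\in\SkS(M';\XX,\WW,\VV)$.

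Gluing takes isotopies to isotopies, and $\cS$-relations in $\Int M'$ to $\cS$-relations. By Corollary~\ref{c:isotopy} and Lemma~\ref{l:interior} it is therefore defined on each summand of \eqref{e:coend}. The graphs $\pi(f\lact\Psi)$ and $\pi(\Psi\ract f)$ differ by a rescaling of $[-1,1]\times L$, so they are isotopic. We obtain a linear map $\hat\pi_*:E\to\SkS(M;\XX)$.

\begin{theorem}[{\cite[Thm.\,3.1]{RST}}]
\label{t:excision}
For every $d\ge1$, all full subcategories $\cS\subseteq\cT\subseteq\cA$, and all $M$, $L$, $\XX$ as above, the map
\[
\hat\pi_*:\int^{\ZT(N)}\SkS(M';\XX,-,-)\longrightarrow\SkS(M;\XX)
\]
is an isomorphism.
\end{theorem}

The map of coends induced by enlarging $\cT$ commutes with $\hat\pi_*$, so we also get:

\begin{corollary}
For $\cS\subseteq\cT\subseteq\cU\subseteq\cA$, the natural map from the coend over $\ZT(N)$ to the coend over $\hat Z_\cU(N)$ is an isomorphism.
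\end{corollary}

\subsection{Proof of Theorem~\ref{t:excision}}

\subsubsection*{Reduction to connected $L$}

The case $L=\emptyset$ is trivial. Suppose that the theorem is known for connected $L$. Write $L=L_1\sqcup L_2$ with $L_1$ connected, and correspondingly $N=N_1\sqcup N_2$. Objects of $\ZT(N)$ are pairs of objects of $\ZT(N_1)$ and $\ZT(N_2)$, and morphisms are spanned by unions $f_1\sqcup f_2$. The two actions commute, so the relation in \eqref{e:coend} for $f_1\sqcup f_2$ is the sum of a relation for $f_1\sqcup\id$ and one for $\id\sqcup f_2$. Hence $E$ is an iterated coend.

Let $M''$ be $M$ cut along $L_2$ only. Then
\[
E\simeq\int^{\ZT(N_2)}\!\!\int^{\ZT(N_1)}\SkS(M';\XX,-,-,-,-)
\simeq\int^{\ZT(N_2)}\SkS(M'';\XX,-,-)\simeq\SkS(M;\XX)\ .
\]
The second isomorphism is the connected case. It is natural in the remaining two variables, since gluing along $L_1$ commutes with the actions near $L_2$. The third holds by induction on the number of components. The composite is $\hat\pi_*$.

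From now on $L$ is connected, and $M_0$ is the component of $M$ containing it.

\subsubsection*{Cutting at a level}

For $d\ge2$ let $U=J\times L$ with $J=(-1,1)$. For $d=1$ the hypersurface $L$ is a point, and we prolong this neighbourhood to an open interval $U=J\times L\subseteq\Int M_0$ which is dense in $M_0$. For $a\in J$ write $L_a=\{a\}\times L$.

Let $\Gamma$ be an $\cS$-admissible graph in $M$ with boundary value $\XX$. A level $a\in J$ is \emph{good} for $\Gamma$ if $L_a$ is transverse to $\Gamma$ and meets an $\cS$-edge. A good level stays good under $C^1$-small changes of $\Gamma$. An \emph{anchor} of $\Gamma$ is an interior point of an $\cS$-edge which lies on some $L_a$ and at which the edge is transverse to $L_a$. In that case the edge meets all nearby levels, so by Sard's theorem almost every level close to $a$ is good. We call $\Gamma$ \emph{anchored} if it has an anchor.

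Let $a$ be good for $\Gamma$. Choose an increasing diffeomorphism $g$ of $J$ which is the identity outside a compact set and satisfies $g(s)=s-a$ near $a$. Extend $g\times\id_L$ by the identity to a diffeomorphism $\rho_a$ of $M$, and cut $\rho_a(\Gamma)$ along $L$. The resulting graph in $M'$ has the same $\cS$-admissible boundary value on $N$ and on $N'$. It is itself $\cS$-admissible, because every component of $M'$ contains $N$ or $N'$ or is a component of $M$. Denote its class by
\[
c_a(\Gamma)\in E\ .
\]
The possible $g$ form a convex set, so this class does not depend on $g$, by Corollary~\ref{c:isotopy} for $M'$. Since $\rho_a(\Gamma)$ is isotopic to $\Gamma$, we have
\begin{equation}
\label{e:section}
\hat\pi_*\,c_a(\Gamma)=\Gamma\quad\text{in }\SkS(M;\XX)\ .
\end{equation}

\begin{lemma}
\label{l:level}
The class $c_a(\Gamma)$ is the same for all good levels $a$.
\end{lemma}

\begin{proof}
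Let $a<b$ be good. After rescaling, the part of $\Gamma$ in $[a,b]\times L$ is a morphism $f$ of $\ZT(N)$, and the rest of $\Gamma$ is a graph $\Psi$ in $M'$. The latter is $\cS$-admissible, as it has $\cS$-edges ending on both $N$ and $N'$. Now $f\lact\Psi$ is $\Gamma$ cut at $b$, and $\Psi\ract f$ is $\Gamma$ cut at $a$, in each case up to rescaling. These are equal in $E$ by \eqref{e:coend}.
\end{proof}

For anchored $\Gamma$ we write $c(\Gamma)$ for this common class.

\begin{lemma}
\label{l:local}
\begin{enumerate}
\item Let $\sum r_j\Gamma_j$ be an $\cS$-relation in $D$. If some level $a$ with $L_a\cap D=\emptyset$ is good for all $\Gamma_j$, then $\sum r_j\,c(\Gamma_j)=0$.
\item If every member of an isotopy $\Gamma^t$ is anchored, then $c(\Gamma^t)$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, cut at $a$. This gives a relation in the ball $\rho_a(D)\subseteq M'$. It is an $\cS$-relation, since the $\cS$-edges ending on $N$ and $N'$ have points outside that ball.

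For part 2, fix $t_0$ and choose two good levels $a\ne b$ for $\Gamma^{t_0}$. Apply Lemma~\ref{l:fragment} to the cover $\{M\setminus L_a,\,M\setminus L_b\}$. For $t$ close to $t_0$, both levels are good for all the $\Gamma_i$, and each $D_i$ misses $L_a$ or $L_b$. Part 1 gives $c(\Gamma_i)=c(\Gamma_{i-1})$. Thus $c(\Gamma^t)$ is locally constant.
\end{proof}

\subsubsection*{Isotopies which lose all anchors}

\begin{proposition}
\label{p:main}
If $\Gamma^0$ and $\Gamma^1$ are anchored and isotopic, then $c(\Gamma^0)=c(\Gamma^1)$.
\end{proposition}

\begin{proof}
For $d=1$ every $\cS$-admissible graph is anchored, because $U$ is dense in $M_0$. So Lemma~\ref{l:local} applies directly.

Let $d\ge2$, and let $\Gamma^t$ be the isotopy. Choose an anchor $p$ of $\Gamma^0$ and let $p^t$ be its position at time $t$. The curve $K=\{p^t\mid t\in[0,1]\}$ is compact and has measure zero in $M$.

We may assume that $\Gamma^1$ has an anchor $q\notin K$. Indeed, the anchors form an open subset of the edges, so there is an anchor $q\neq p^1$. Take a chart around $q$ that misses $p^1$, and a small vector $v$ with $q+v\notin K$. Flow $\Gamma^1$ for unit time along a vector field which is supported in the chart and equals $v$ near the segment from $q$ to $q+v$. For small $v$ the image of $q$ remains an anchor throughout, so $c$ does not change, by Lemma~\ref{l:local}. Appending this flow to the isotopy does not change $K$.

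Now choose a compact arc $A$ in the edge of $\Gamma^0$ through $p$, with $p$ in its interior. Take it so short that its positions $A^t\subseteq\Gamma^t$ avoid $q$ for all $t$. By (T1) for $Y=\Int M\setminus\{q\}$, there is an ambient isotopy $\beta^t$ of $M$ which starts at the identity, takes $A$ pointwise to $A^t$, and is the identity near $q$ and near $\partial M$. Consider the two isotopies
\[
t\mapsto(\beta^t)^{-1}(\Gamma^t)\qquad\text{and}\qquad t\mapsto(\beta^t)^{-1}(\Gamma^1)\ .
\]
The first starts at $\Gamma^0$ and contains $A$ at all times, so $p$ is always an anchor. The second starts at $\Gamma^1$ and is constant near $q$, so $q$ is always an anchor. Both end at $(\beta^1)^{-1}(\Gamma^1)$. By Lemma~\ref{l:local},
\[
c(\Gamma^0)=c\big((\beta^1)^{-1}(\Gamma^1)\big)=c(\Gamma^1)\ .\qedhere
\]
\end{proof}

\subsubsection*{The inverse map}

By (T2) for $Y=\Int M_0$, every $\cS$-admissible graph $\Gamma$ is isotopic to an anchored graph $\Gamma'$. Set
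\[
\kappa(\Gamma):=c(\Gamma')\in E\ .
\]
By Proposition~\ref{p:main} this is well defined and depends only on the isotopy class of $\Gamma$.

We claim that the linear extension of $\kappa$ vanishes on every $\cS$-relation $\sum r_j\Gamma_j$. By Lemma~\ref{l:interior} we may assume that its ball $D$ lies in $\Int M$. The common part of the $\Gamma_j$ outside $D$ contains an interior point $p$ of an $\cS$-edge in $M_0$. We apply two ambient isotopies, each to the ball and to all the graphs at once. The first, given by (T2), makes $p$ an anchor lying on $L$. The second is supported in a slightly larger ball than $D$ which still misses $p$, and contracts $D$ to a small ball around one of its interior points not on $L$. Now $p$ is still an anchor and $D\cap L=\emptyset$. All levels close to $0$ miss $D$, and almost all of them are good for every $\Gamma_j$. Part 1 of Lemma~\ref{l:local} proves the claim.

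We thus have a linear map $\kappa:\SkS(M;\XX)\to E$. By \eqref{e:section} and Corollary~\ref{c:isotopy} it satisfies $\hat\pi_*\circ\kappa=\id$. It remains to show that $\kappa$ is surjective.

The module $E$ is spanned by the classes $[\Psi]$ of $\cS$-admissible graphs in $M'$ which have the same $\cT$-admissible boundary value $\VV$ on $N$ and $N'$. If $\VV$ is $\cS$-admissible, then $0$ is a good level for $\pi(\Psi)$, and $[\Psi]=c_0(\pi(\Psi))=\kappa(\pi(\Psi))$. For general $\VV$, note that the component of $M'$ containing $N$ contains an $\cS$-edge. By (T2) and Sard's theorem we may assume, after an isotopy in $M'$, that some level $\{a\}\times N$ with $-1<a<0$ is transverse to $\Psi$ and meets this edge. Let $\WW$ be the boundary value of $\Psi$ at that level. Splitting $\Psi$ there gives $\Psi=f\lact\Psi'$ as skeins, with $f:\WW\to\VV$. The graph $\Psi'$ is $\cS$-admissible, since $\WW$ is and the other components of $M'$ are unaffected. Hence $[\Psi]=[\Psi'\ract f]$ in $E$. The graph $\Psi'\ract f$ has the $\cS$-admissible boundary value $\WW$ on $N$ and $N'$, so its class lies in the image of $\kappa$.

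Therefore $\kappa$ is bijective with inverse $\hat\pi_*$, and Theorem~\ref{t:excision} is proved. \qed

\end{document}
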